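\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\vM}{\mathbf M}\newcommand{\vA}{\mathbf A}
\newcommand{\va}{\mathbf a}\newcommand{\vb}{\mathbf b}\newcommand{\vc}{\mathbf c}
\newcommand{\ve}{\mathbf e}\newcommand{\vf}{\mathbf f}\newcommand{\vg}{\mathbf g}
\newcommand{\vh}{\mathbf h}\newcommand{\vm}{\mathbf m}\newcommand{\vt}{\mathbf t}
\newcommand{\vu}{\mathbf u}\newcommand{\vv}{\mathbf v}\newcommand{\vx}{\mathbf x}
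\newcommand{\vzero}{\mathbf 0}
\newcommand{\valpha}{\bm\alpha}\newcommand{\vrho}{\bm\rho}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}
\newcommand{\En}{\operatorname{En}}\newcommand{\eps}{\varepsilon}
\newcommand{\str}{\mathrm{str}}\newcommand{\sml}{\mathrm{sml}}\newcommand{\unf}{\mathrm{unf}}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Partition regularity at the square-root barrier]{Partition regularity for diagonal quadrics at the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Rado's columns condition characterises partition regularity for smooth systems of $n\ge2$ diagonal quadratic equations in at least $4n$ variables. When such a system has constant solutions, it has non-trivial solutions in every dense set of integers. With exactly $4n$ variables, square-root cancellation in every exponential sum is no longer enough for the circle method. We also give a smooth pair of diagonal quadrics in four variables which obeys the columns condition and has infinitely many primitive solutions, but is not non-trivially partition regular.
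\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Call a solution of a system of equations \emph{non-trivial} if its coordinates are distinct. The system is \emph{non-trivially partition regular} if every finite colouring of $\N$ has a non-trivial solution inside one colour class. Rado \cite{rado} showed that a linear system $\vM\vx=\vzero$ has monochromatic solutions in all finite colourings exactly when $\vM$ has the following property.

\begin{definition}[Columns condition]
A rational matrix obeys the \emph{columns condition} if its columns can be arranged in a sequence of non-empty blocks so that the first block sums to $\vzero$, and the sum of each later block lies in the span of the columns in earlier blocks.
\end{definition}

We study the same question for the quadratic system
\begin{equation}\label{sys}
\vc_1x_1^2+\cdots+\vc_sx_s^2=\vzero,
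\end{equation}
where $\vc_1,\ldots,\vc_s\in\Z^n$ are the columns of $\vM$. Single equations in five or more variables were treated by Browning and Prendiville \cite{bp} when the coefficients sum to zero, and by Chow, Lindqvist, and Prendiville \cite{clp} in general. Chapman extended their work to systems of any degree. For squares his result reads as follows.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{chapman}}]\label{thmCh}
Let $\vM\in\Z^{n\times s}$ have rank $n$ and no zero columns. Suppose that, for $1\le d\le n$, every $d$-dimensional subspace of the row space has support of size at least $4d+1$. Then \eqref{sys} is non-trivially partition regular if and only if $\vM$ obeys the columns condition. If the columns sum to $\vzero$ and $N$ is large, then every $A\subseteq\{1,\ldots,N\}$ with $|A|\ge\delta N$ contains $\gg_{\delta,\vM}N^{s-2n}$ non-trivial solutions.
\end{theorem}

This requires $s\ge4n+1$, which is the limit of any argument that estimates the minor arcs in absolute value. Indeed, a sum over $N$ squares typically has size $N^{1/2}$, so such an argument gives an error of order $N^{s/2}$ at best, against a main term of order $N^{s-2n}$. The two meet at $s=4n$. This is known as the \emph{square-root barrier}; see for instance Br\"udern and Wooley \cite{bw}.

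Our main theorem establishes Rado's criterion at the barrier itself. As in \cite{bw}, we call $\vM$ \emph{highly non-singular} if any $n$ of its columns are linearly independent. This says that \eqref{sys} defines a smooth complete intersection.

\begin{theorem}[Partition regularity at the square-root barrier]\label{thmMain}
Let $n\ge2$ and $s\ge4n$, and let $\vM\in\Z^{n\times s}$ be highly non-singular. Then \eqref{sys} is non-trivially partition regular if and only if $\vM$ obeys the columns condition.
\end{theorem}

For these matrices the columns condition just asks that some non-empty set of columns sum to $\vzero$, since such a set must span $\Q^n$.

Pairs of quadrics in nine variables were the subject of \cite[Conjecture 3.1]{clp}, which Theorem \ref{thmCh} settled. The authors of the conjecture expected that fewer variables would need an advance in the circle method. For smooth pairs we reach eight.

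\begin{corollary}[Pairs of quadrics in eight variables]
Let $a_i,b_i$ $(1\le i\le8)$ be integers with $a_ib_j\ne a_jb_i$ whenever $i\ne j$. The system
\[
a_1x_1^2+\cdots+a_8x_8^2=b_1x_1^2+\cdots+b_8x_8^2=0
\]
is non-trivially partition regular if and only if $\sum_{i\in I}a_i=\sum_{i\in I}b_i=0$ for some non-empty set $I$.
\end{corollary}

Some lower bound on $s$ is necessary. Chapman \cite[\S1]{chapman} shows this with a system that obeys the columns condition but has no positive solutions. We show that the criterion can fail even when there are infinitely many primitive solutions.

\begin{theorem}[Failure on a curve of genus one]\label{thmCurve}
The highly non-singular system
\begin{equation}\label{curve}
x_1^2+x_3^2=2x_2^2,\qquad x_1^2+x_4^2=2x_3^2
\end{equation}
obeys the columns condition and has infinitely many primitive non-trivial solutions in $\N$. It is not non-trivially partition regular.
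\end{theorem}

Our method has two limitations. It does not go below $4n$ variables, and it needs $n\ge2$. In particular, it says nothing about the Pythagorean equation.

\subsection{Density regularity}
The proof of Theorem \ref{thmMain} also gives a counting result for dense sets.

\begin{theorem}[Density regularity at the square-root barrier]\label{thmDens}
Let $\vM$ be as in Theorem \ref{thmMain}, and suppose that its columns sum to $\vzero$. For each $\delta>0$ there is a $c=c(\delta,\vM)>0$ with the following property. If $N$ is large in terms of $\delta$ and $\vM$, then every $A\subseteq\{1,\ldots,N\}$ with $|A|\ge\delta N$ contains at least $cN^{s-2n}$ non-trivial solutions of \eqref{sys}.
\end{theorem}

\subsection{Structure of the paper}
We divide the $4n$ variables into two halves and estimate the variance of the number of representations of a vector by the first half. This variance has an off-diagonal part and a diagonal part, and each is as large as the main term when estimated trivially.

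In \S\ref{secPrelim} we adapt Bourgain's large values argument \cite{bourgain} to show that the large spectrum of a set of squares has small additive energy. In \S\ref{secMatrix} we combine this with an argument in physical space to control the off-diagonal part. The outcome is a generalised von Neumann theorem whose error term contains the diagonal part.

In \S\ref{secColour} and \S\ref{secW} we carry out the induction on colours and the $W$-trick of \cite{clp} and \cite{chapman}, and bound the expected main term from below.

In \S\ref{secReg} we make the diagonal part small. For a large prime $p$, a vector divisible by $p^2$ has about twice as many representations by $2n$ squares as a typical vector, because all the variables may be multiples of $p$. By using $K$ primes we gain a factor of $K$. An arithmetic regularity lemma shows that, for randomly chosen primes, the main term is unchanged. A related device, based on primes that split in $\Z[i]$, is used in recent work on Lagrange's equation with prime variables \cite{lagrange,fourprimes}.

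Theorem \ref{thmCurve} is proved in \S\ref{secCurve}, which is independent of the other sections.

\section{Notation and preliminaries}\label{secPrelim}

\subsection{Asymptotic notation}
We write $[X]=\{1,\ldots,X\}$ and $e(\alpha)=e^{2\pi i\alpha}$, and use $\|\cdot\|$ for the distance to zero in $\T^d=\R^d/\Z^d$. Implied constants may always depend on $\vM$. Any other dependence is indicated.

\subsection{Linear algebra}
If $\vM$ is highly non-singular, then a $d$-dimensional subspace of its row space has support of size at least $s-n+d$. Hence Theorem \ref{thmCh} applies when $s>4n$. Until \S\ref{secCurve} we therefore assume that $n\ge2$, that $s=4n$, and that $\vM$ is highly non-singular.

Write $\vM=(\vA\mid\vA')$, where each block has $2n$ columns, and put $\cK=\ker\vM\cap\Z^{4n}$. A solution of $\vA\vh=\vb$ is determined by any $n$ of its coordinates, and these may be chosen freely. This holds over $\Q$ and modulo any large prime.

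\subsection{Fourier analysis}
Let $X$ be a large integer. Functions on $[X]$ are extended by zero, and we put
\[
\hat g(\alpha)=\frac1X\sum_mg(m)e(\alpha m),\qquad
\Gamma(\alpha)=\sup_{q\in\N,\ a\in\Z}\frac{q^{-1/2}}{1+X\|\alpha-a/q\|}.
\]

\begin{definition}[Tame functions]
A function $\nu:[X]\to\R_{\ge0}$ is \emph{admissible} if $|\hat\nu(\alpha)|\le3\Gamma(\alpha)+X^{-1/30}$ for all $\alpha$. A function $g:[X]\to\R$ is \emph{tame} if $|g|\le\nu$ for some admissible $\nu$.
\end{definition}

The function $1_{[X]}$ is admissible. Tame functions form a symmetric convex set, and each satisfies $\sum_m|g(m)|\le4X$.

Fix a prime $\ell\in[CX,2CX]$, where $C=C(\vM)$ is large, and let $G=\Z/\ell\Z$. The linear equations below then hold in $\Z$ if and only if they hold in $G$. For $\gamma\in G$ we abbreviate $\hat g(\gamma/\ell)$ to $\hat g(\gamma)$, and we use the same notation for functions on $G$. Averages over $G$ differ from sums normalised by $X$ only by the factor $\ell/X\asymp1$, which we ignore in upper bounds. For $E\subseteq G$, let $\En(E)$ be the number of solutions of $\gamma_1-\gamma_2=\gamma_3-\gamma_4$ in $E$.

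\begin{lemma}[Energy of the large spectrum]\label{lemSpec}
There is a $\tau=\tau(n)\in(0,1/100)$ with the following property. If $X$ is large, $g$ is tame and $\lambda\ge X^{-\tau}$, then the set $E=\{\gamma\in G:|\hat g(\gamma)|\ge\lambda\}$ satisfies
\[
|E|\ll\lambda^{-4-1/(5n)},\qquad\En(E)\ll\lambda^{-10-1/(5n)}.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be an admissible majorant of $g$, and let $k\ge15$ be an integer which is large in terms of $n$. We first show that any $B\subseteq G$ of size $R\le X^{1/k}$ satisfies
\begin{equation}\label{bour}
\sum_{\gamma,\gamma'\in B}|\hat\nu(\gamma-\gamma')|^2\ll R^{1+2/k}.
\end{equation}
The formula for the Poisson kernel gives $(1+X\|\beta\|)^{-2}\ll X^{-1}\sum_me^{-|m|/X}e(\beta m)$. Apply this with $\beta=\alpha-a/q$, and sum over $a\bmod q$ and $q\le R$ with weight $1/q$. We obtain
\[
|\hat\nu(\alpha)|^2\ll\frac1R+\frac1X\sum_{m\in\Z}e^{-|m|/X}d(m)e(\alpha m),
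\]
where $d(m)$ counts the $q\le R$ dividing $m$. Put $T(m)=\sum_{\gamma\in B}e(\gamma m/\ell)$. The left side of \eqref{bour} is then
\[
\ll R+\frac1X\sum_me^{-|m|/X}d(m)|T(m)|^2.
\]
With respect to the weight $X^{-1}e^{-|m|/X}$, the $k$th moment of $d$ is $O((\log2R)^{2^k})$, because $R^k\le X$. The second moment of $T$ is $O(R)$, and $|T|\le R$. H\"older's inequality now gives \eqref{bour}.

Suppose that $B\subseteq E$. For suitable unimodular $c_\gamma$ we have $\lambda R\le\sum_{\gamma\in B}c_\gamma\hat g(\gamma)$. Two applications of Cauchy--Schwarz and \eqref{bour} give
\[
\lambda^2R^2\ll\sum_{\gamma,\gamma'\in B}|\hat\nu(\gamma-\gamma')|\ll R^{3/2+1/k},
\]
so $R\ll\lambda^{-4k/(k-2)}$. With $\tau=1/(10k)$ this is $O(X^{1/(2k)})$. Hence $|E|<X^{1/k}$, and we may take $B=E$. This proves the first bound. For the second, we have
\begin{align*}
\lambda^2\En(E)&\le\sum_{\gamma_2,\gamma_3,\gamma_4\in E}|\hat g(\gamma_2+\gamma_3-\gamma_4)|^2
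\le\frac{|E|}{X^2}\sum_{m,m'}\nu(m)\nu(m')|T(m-m')|^2\\
&=|E|\sum_{\gamma,\gamma'\in E}|\hat\nu(\gamma-\gamma')|^2\ll|E|^{2+2/k}.
\end{align*}
The bound for $|E|$ completes the proof, as $k$ is large.
\end{proof}

We fix this $\tau$ and put $\kappa=\tau/(200n)$.

\begin{definition}[Separated families]
A family of functions on $[X]$ is \emph{separated} if any two members $g,g'$, possibly equal, satisfy
\begin{equation}\label{sep}
\frac1X\sum_m|g(m+h)g'(m)|\le
\begin{cases}X^\kappa,&h\ne0,\\X^{1/2+\kappa},&h=0.\end{cases}
\end{equation}
\end{definition}

Our examples come from polynomials $P(z)=az^2+bz$ with $a\ge1$, $b\ge0$ and $\gcd(a,b)=1$. Put $\nu(m)=P'(z)$ if $m=P(z)$ for some $z\in\N$, and $\nu(m)=0$ otherwise. Let $\sigma_q(m)$ be the number of $z\bmod q$ with $P(z)\equiv m\pmod q$.

\begin{lemma}[Quadratic majorants]\label{lemMaj}
Let $T\in\N$ and $D=T!$. Let $Q$ be a product, possibly empty, of squares of distinct primes not dividing $2aD$. For integers $\rho\in(-Q,0]$ with $\sigma_Q(\rho)>0$, define functions on $[X]$ by
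\[
\nu^\rho(m)=\nu(Qm+\rho)/\sigma_Q(\rho),\qquad\pi^\rho(m)=\sigma_D(Qm+\rho).
\]
If $X$ is large in terms of $P$, $Q$ and $T$, then the following hold.
\begin{enumerate}[\upshape(i)]
\item Both $\nu^\rho$ and $\pi^\rho$ are admissible, and $\|\widehat{\nu^\rho}-\widehat{\pi^\rho}\|_\infty\ll T^{-1/2}$.
\item The $\nu^\rho$ form a separated family. For two distinct values of $\rho$, the bound $X^\kappa$ in \eqref{sep} also holds at $h=0$.
\item If $Q=1$ and all primes up to $w$ divide $a$, then $\|\widehat{\nu^0}-\hat1_{[X]}\|_\infty\ll w^{-1/2}$.
\end{enumerate}
The implied constants are absolute.
\end{lemma}

\begin{proof}
For $p\mid Q$, the solutions of $P(z)\equiv\rho\pmod{p^2}$ form either two classes modulo $p^2$, on which $p\nmid P'(z)$, or one class modulo $p$, on which $p\mid P'(z)$. So the solutions modulo $Q$ form $\sigma_Q(\rho)Q'/Q$ progressions $z=Q'u+z_0$, where $Q/Q'$ is the product of the primes of the second kind. On each progression,
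\[
P^*(u):=\frac{P(Q'u+z_0)-\rho}{Q}=\frac{aQ'^2}{Q}u^2+\frac{P'(z_0)Q'}{Q}u+\frac{P(z_0)-\rho}{Q}
\]
has integer coefficients, of which the first two are coprime. The function $\nu^\rho$ is the average over the progressions of the functions $\nu^*$ which place weight $(P^*)'(u)$ at $P^*(u)$.

For coprime $r$ and $q$, let $S(r/q)=q^{-1}\sum_{u\bmod q}e(rP^*(u)/q)$. This Gauss sum vanishes unless $q$ is coprime to the leading coefficient of $P^*$, and it always has modulus at most $(2/q)^{1/2}$. If $q\le X^{1/10}$ and $|\beta|\le X^{-9/10}$, then partial summation gives
\[
\widehat{\nu^*}(r/q+\beta)=S(r/q)\hat1_{[X]}(\beta)+O_{P^*}(X^{-3/10}).
\]
At all other points, Weyl's inequality gives $\widehat{\nu^*}\ll_{P^*}X^{-1/25}$. These are the standard estimates, as in \cite[\S5]{bp}. Since $Q$ is coprime to $D$, we also have
\[
\pi^\rho(m)=\sum_{q\mid D}\ \sum_{r\in(\Z/q\Z)^\times}S(r/q)e(-rm/q).
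\]
Every $q\nmid D$ exceeds $T$, so (i) follows. Under the hypothesis of (iii) we have $S(r/q)=0$ for $1<q\le w$, which gives (iii).

Finally, $\nu^\rho\ll_{P,Q}X^{1/2}$. For $k\ne0$ the equation $P(z)-P(z')=k$ has $O_\eps(|k|^\eps)$ solutions, because $z-z'$ divides $k$. This proves (ii).
\end{proof}

\section{Highly non-singular matrices}\label{secMatrix}

Throughout this section $X$ is large in terms of $\vM$. For $\valpha\in G^n$ we write $\gamma_i=\valpha\cdot\vc_i$. Every statement about $\vA$ applies equally to $\vA'$.

The size bound in Lemma \ref{lemSpec} alone would allow each dyadic range of Fourier coefficients to contribute as much as the main term. The energy bound makes these contributions summable.

\begin{lemma}[Intermediate frequencies]\label{lemSum}
Let $g_i,g_i'$ $(1\le i\le2n)$ be tame, put $\theta_i=|\hat g_i\hat g_i'|$, and let $\eta>0$. Then
\[
\sum_{\substack{\valpha\in G^n\\X^{-\tau}\le\min_i\theta_i(\gamma_i)\le\eta}}\ \prod_{i=1}^{2n}\theta_i(\gamma_i)\ll\eta^{1/4}.
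\]
\end{lemma}

\begin{proof}
Fix powers of two $\mu_i\in[X^{-\tau}/2,16]$, and consider those $\valpha$ for which every $\gamma_i$ lies in $E_i=\{\mu_i\le\theta_i<2\mu_i\}$. By symmetry we may suppose that $\mu_1\ge\cdots\ge\mu_{2n}$. At each point of $E_i$, one of $|\hat g_i|$ and $|\hat g_i'|$ is at least $\mu_i^{1/2}$. Since $\En^{1/4}$ is subadditive, Lemma \ref{lemSpec} gives
\[
|E_i|\ll\mu_i^{-2-1/(10n)},\qquad\En(E_i)\ll\mu_i^{-5-1/(10n)}.
\]

Fix $\gamma_1,\ldots,\gamma_{n-2}$. Then $\valpha$ is determined by $\gamma_{n-1}$ and $\gamma_n$, and $\gamma_{n+1}=a\gamma_{n-1}+b\gamma_n+c$ with $a,b\ne0$. By Cauchy--Schwarz, the number of choices for $\valpha$ is at most
\[
|E_{n+1}|^{1/2}\En(E_{n-1})^{1/4}\En(E_n)^{1/4}.
\]
These $\valpha$ therefore contribute
\[
\ll\mu_{2n}^{-1/10}\cdot\frac{\mu_{n+2}\cdots\mu_{2n}}{\mu_1\cdots\mu_{n-2}\,(\mu_{n-1}\mu_n)^{1/4}}\le\mu_{2n}^{2/5}.
\]
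There are $O(\log^{2n}(32/\mu))$ dyadic tuples with minimum $\mu$. Summing over $\mu\le\eta$ finishes the proof.
\end{proof}

\subsection{Fourier control}
For $2n$-tuples $\vg,\vg'$ of functions on $[X]$, define the off-diagonal sum
\[
\cE_\vb(\vg,\vg')=X^{-3n}\sum_{\substack{\vA(\vm-\vm')=\vb\\\vm\ne\vm'}}\ \prod_{i=1}^{2n}g_i(m_i)g_i'(m_i').
\]

\begin{proposition}[Off-diagonal control]\label{propOff}
Suppose that, for each $i$, the functions $g_i,g_i'$ are tame and form a separated family. If $\|\vb\|_\infty\le2X$, then
\[
\cE_\vb(\vg,\vg')\ll\min_i\|\hat g_i\|_\infty^{1/4}+X^{-\kappa}.
\]
\end{proposition}

\begin{proof}
Put $r_i(h)=X^{-1}\sum_mg_i(m+h)g_i'(m)$, so that
\[
\cE_\vb(\vg,\vg')=X^{-n}\sum_{\vA\vh=\vb,\ \vh\ne\vzero}\ \prod_ir_i(h_i).
\]
For $1\le j<2n$, there are $O(X^{\max(n-j,0)})$ solutions in $[-X,X]^{2n}$ with exactly $j$ zero coordinates. By \eqref{sep}, their total contribution in absolute value is $O(X^{-1/2+2n\kappa})$. Let $s_2=r_2$, and for $i\ne2$ let $s_i$ be $r_i$ with its value at $0$ replaced by zero. Then
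\begin{equation}\label{offF}
\cE_\vb(\vg,\vg')=(X/\ell)^n\sum_{\valpha\in G^n}e(-\valpha\cdot\vb/\ell)\prod_i\hat s_i(\gamma_i)+O(X^{-\kappa}).
\end{equation}
From \eqref{sep} and Parseval's identity we have
\[
\hat s_i=\hat g_i\overline{\hat g_i'}+O(X^{-1/2+\kappa}),\qquad\sum_\gamma|\hat s_i(\gamma)|^2\ll X^{2\kappa}.
\]
Let $\Omega=\{\gamma:|\hat s_1(\gamma)|\ge X^{-\tau/4}\}$, so that $\sum_{\Omega}|\hat s_1|\ll X^{\tau/4+2\kappa}$. We split \eqref{offF} into three parts.

First take the terms with $\gamma_1\in\Omega$ and $|\hat s_i(\gamma_i)|>2X^{-\tau}$ for every $i$. For these, $|\hat s_i(\gamma_i)|\asymp\theta_i(\gamma_i)\ge X^{-\tau}$. By Lemma \ref{lemSum} they contribute $O(\min_i\|\hat g_i\|_\infty^{1/4})$.

Next take the terms with $\gamma_1\in\Omega$ and $|\hat s_j(\gamma_j)|\le2X^{-\tau}$ for some $j\ge2$. Fix $\gamma_1$, and divide the indices other than $1$ and $j$ into two groups of $n-1$. The frequencies in either group determine $\valpha$. By Cauchy--Schwarz, these terms contribute $O(X^{-3\tau/4+2n\kappa})$.

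It remains to treat the terms with $\gamma_1\notin\Omega$. For these we return to physical space. Define $\phi:G\to\R$ by $\hat\phi=\hat s_11_{G\setminus\Omega}$. Then
\begin{equation}\label{phi}
\max_\gamma|\hat\phi(\gamma)|\le X^{-\tau/4},\qquad\sum_\gamma|\hat\phi(\gamma)|^2\ll X^{2\kappa},\qquad\|\phi\|_\infty\ll X^{\tau/4+2\kappa}.
\end{equation}
Up to a bounded factor, the remaining terms sum to
\[
\Sigma=\E_{\vA\vh=\vb}\,\E_{y\in G}\ \phi(h_1)\,g_2(y+h_2)g_2'(y)\prod_{i\ge3}s_i(h_i),
\]
where $\vh\in G^{2n}$.

Choose $\vu,\vu'\in G^{2n}$ in the kernel of $\vA$ with $u_2=u_2'=1$, such that $u_i=0$ for $n+2\le i\le2n$ and $u_i'=0$ for $3\le i\le n+1$. A non-zero kernel vector has at most $n-1$ zero coordinates, so $u_1u_1'\ne0$. Substitute $x=y+h_2$ and $\vh=\vt+x\vu-y\vu'$. The vector $\vt$ runs over the solutions of $\vA\vt=\vb$ with $t_2=0$, and $t_1$ is uniformly distributed because $n\ge2$. Each factor with $i\ge3$ now involves only one of $x$ and $y$. Thus
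\[
\Sigma=\E_\vt\E_{x,y}\ g_2(x)g_2'(y)\,b_\vt(x)b_\vt'(y)\,\phi(t_1+u_1x-u_1'y),
\]
where $|b_\vt|,|b_\vt'|\le X^{n\kappa}$.

Apply Cauchy--Schwarz in $x$ with weight $|g_2|$, then in $y$ with weight $|g_2'|$, and average over $\vt$. Writing
\begin{gather*}
a(k)=\E_x|g_2(x)g_2(x+k/u_1)|,\qquad a'(l)=\E_y|g_2'(y)g_2'(y+l/u_1')|,\\
\phi_k(t)=\phi(t)\phi(t+k),
\end{gather*}
we obtain
\begin{equation}\label{box}
|\Sigma|^4\ll X^{8n\kappa}\,\E_{k,l,t}\ a(k)a'(l)\phi_k(t)\phi_k(t+l).
\end{equation}
By \eqref{sep} and \eqref{phi}, the term $k=0$ contributes $O(X^{-1/2+\tau+9\kappa})$ to the average. For $k\ne0$ we have $a(k)\le X^\kappa$. Fourier expansion in $l$ shows that these terms contribute
\begin{align*}
\ll X^\kappa\sum_\xi|\widehat{a'}(\xi)|\,\E_k|\hat\phi_k(\xi)|^2
&\ll X^\kappa\sum_{\xi,\gamma}|\widehat{a'}(\xi)||\hat\phi(\gamma)|^2|\hat\phi(\xi-\gamma)|^2\\
&\le X^\kappa\Big(\sum_\xi|\widehat{a'}(\xi)|^2\Big)^{1/2}\Big(\sum_\gamma|\hat\phi(\gamma)|^4\Big)^{1/2}\sum_\gamma|\hat\phi(\gamma)|^2.
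\end{align*}
The first sum on the last line is $O(X^{2\kappa})$ by \eqref{sep}. So \eqref{phi} bounds the whole expression by $O(X^{5\kappa-\tau/4})$. Inserting these estimates in \eqref{box} gives $\Sigma\ll X^{-\kappa}$.
\end{proof}

For a $4n$-tuple $\vg$ of functions on $[X]$, define the counting operator
\[
\Lambda_\vb(\vg)=X^{-3n}\sum_{\vM\vm=\vb}\ \prod_{i=1}^{4n}g_i(m_i).
\]
We shall need to average over residue classes, so we state our comparison theorem for random tuples.

\begin{theorem}[Generalised von Neumann]\label{thmNeu}
Let $((g_i,f_i)_{i\le2n},\vb)$ and $((g_i,f_i)_{i>2n},\vb')$ be independent random variables taking finitely many values. Here the $g_i$ and $f_i$ are tame functions on $[X]$ with $|f_i|\le\log X$, and $\vb,\vb'\in\Z^n\cap[-X,X]^n$. Suppose that, for each $i$, the possible values of $g_i$ form a separated family. Let $\tilde\vg$ be an independent copy of $\vg$, and put
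\[
\Delta=X^{-3n}\,\E\prod_{i\le2n}\sum_m|g_i(m)\tilde g_i(m)|,\qquad
\Delta'=X^{-3n}\,\E\prod_{i>2n}\sum_m|g_i(m)\tilde g_i(m)|.
\]
If $X^{-\kappa}\le\eta\le1$ and $\E\max_i\|\hat g_i-\hat f_i\|_\infty\le\eta$, then
\[
\E\Lambda_{\vb+\vb'}(\vg)-\E\Lambda_{\vb+\vb'}(\vf)\ll(1+\Delta')^{1/2}\big(\Delta^{1/2}+\eta^{1/(24n)}\big).
\]
\end{theorem}

\begin{proof}
For $\vv\in\Z^n$ set
\[
U(\vv)=X^{-n}\,\E\sum_{\vA\vm=\vb+\vv}\ \prod_{i\le2n}g_i(m_i),\qquad
U'(\vv)=X^{-n}\,\E\sum_{\vA'\vm=\vb'-\vv}\ \prod_{i>2n}g_i(m_i).
\]
Define $V$ and $V'$ in the same way using the $f_i$. With the inner product $\langle U,U'\rangle=X^{-n}\sum_\vv U(\vv)U'(\vv)$, independence shows that the difference to be estimated is
\begin{equation}\label{two}
\langle U-V,U'\rangle+\langle V,U'-V'\rangle.
\end{equation}

Expand $\|U-V\|_2^2$ as a sum over pairs $\vm,\vm'$. The terms with $\vm=\vm'$ contribute at most $\Delta+O(X^{-1})$. The others give
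\[
\E\big[\cE(\vg,\tilde\vg)-\cE(\vf,\tilde\vg)\big]-\E\big[\cE(\vg,\tilde\vf)-\cE(\vf,\tilde\vf)\big],
\]
where tildes denote an independent copy of the first random variable and $\cE=\cE_{\vb-\tilde\vb}$. We telescope each bracket in its first argument, so that every term contains some $(g_j-f_j)/2$. This function is tame. A separated family of tame functions stays separated when we add tame functions bounded by $\log X$, change signs, or take convex combinations. So Proposition \ref{propOff} and Jensen's inequality give
\[
\|U-V\|_2^2\ll\Delta+\eta^{1/4}.
\]
The same proposition gives $\|U'\|_2^2+\|V'\|_2^2\ll1+\Delta'$. This deals with the first term of \eqref{two}.

For the second, let $H(\valpha)=X^{-n}\sum_\vv(U'-V')(\vv)e(\valpha\cdot\vv/\ell)$. Telescoping gives $H\ll\eta$, and Parseval's identity gives $\sum_{\valpha}|H(\valpha)|^2\ll1+\Delta'$. Moreover
\[
\langle V,U'-V'\rangle\ll\E\sum_{\valpha\in G^n}|H(\valpha)|\prod_{i\le2n}|\hat f_i(\gamma_i)|.
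\]
Put $\lambda=\eta^{1/(6n)}$. By Lemma \ref{lemSpec}, there are $O(\lambda^{-5n})$ points $\valpha$ at which every $|\hat f_i(\gamma_i)|$ exceeds $\lambda$. They contribute $O(\eta^{1/6})$. Over the remaining points,
\[
\sum_{\valpha}\prod_{i\le2n}|\hat f_i(\gamma_i)|^2\ll\lambda^{1/2}+X^{-\tau}(\log X)^{2n}\ll\lambda^{1/2}.
\]
Here we used Lemma \ref{lemSum} when all the factors are at least $X^{-\tau}$. When one is smaller, we applied Parseval's identity to $n$ of the others. Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Counting trivial solutions}

\begin{lemma}\label{lemTriv}
The system \eqref{sys} has $O(N^{2n-1/3})$ solutions in $[N]^{4n}$ with two equal coordinates.
\end{lemma}

\begin{proof}
Setting $x_i=x_j$ replaces two columns by the non-zero column $\vc_i+\vc_j$. This column forms a basis together with $n-1$ of the others. The remaining $3n-1$ columns split into three independent sets. By orthogonality and H\"older's inequality, the number of solutions is at most
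\[
\Big(\int_\T\Big|\sum_{x\le N}e(\alpha x^2)\Big|^4d\alpha\Big)^{(4n-1)/4}\ll_\eps N^{2n-1/2+\eps}.\qedhere
\]
\end{proof}

\section{Induction on colours}\label{secColour}

A set $S\subseteq\N$ is \emph{multiplicatively $[M]$-syndetic} if every $x\in\N$ has a multiple $bx\in S$ with $b\in[M]$. As in \cite{clp} and \cite{chapman}, both of our regularity theorems follow from a statement in which the variables of a zero-sum block lie in a dense set and the rest lie in a syndetic set.

\begin{theorem}[Dense-syndetic regularity]\label{thmSyn}
Let $I\subseteq[4n]$ be non-empty with $\sum_{i\in I}\vc_i=\vzero$. Let $\delta>0$ and $M\in\N$, and let $N$ be large in terms of $\delta$, $M$ and $\vM$. Suppose that $A\subseteq[N]$ has size at least $\delta N$ and that $S$ is multiplicatively $[M]$-syndetic. Then \eqref{sys} has $\gg_{\delta,M}N^{2n}$ solutions in $[N]^{4n}$ with $x_i\in A$ for $i\in I$ and $x_i\in S$ for $i\notin I$.
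\end{theorem}

\begin{proof}[Proof of Theorems \ref{thmMain} and \ref{thmDens} given Theorem \ref{thmSyn}]
Theorem \ref{thmDens} follows from the case $I=[4n]$ and Lemma \ref{lemTriv}.

Suppose that \eqref{sys} is partition regular. Given a colouring, assign to $x$ the colour of $x^2$. This shows that $\vM\vx=\vzero$ is partition regular, so Rado's theorem gives the columns condition. (This observation is due to Lefmann \cite{lefmann}.)

Conversely, assume the columns condition. Suppose that some finite colouring has no monochromatic non-trivial solution, and take one with as few colours as possible. If a class $C$ were not multiplicatively syndetic, then for each $M$ some set $\{x,2x,\ldots,Mx\}$ would avoid $C$. By homogeneity and compactness we could then manage with one colour fewer. So $C$ is multiplicatively $[M]$-syndetic for some $M$, and hence $|C\cap[N]|\ge\lfloor N/M\rfloor/M$. Theorem \ref{thmSyn} with $A=C\cap[N]$ and $S=C$ now contradicts Lemma \ref{lemTriv}.
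\end{proof}

\section{Linearisation and the $W$-trick}\label{secW}

Fix the data of Theorem \ref{thmSyn}, and order the columns so that $1\in I$. Let $w$ be large and put $W=2\prod_{p\le w}p^2$, so that $2W$ is a square. By \cite[Lemma A.4]{clp}, there are a positive integer $\zeta\ll_{\delta,w}1$ and a $\xi\in[W]$ coprime to $W$ such that $A$ has density at least $\delta/2$ in $\zeta(\xi+W\Z)\cap[N]$. Define
\[
x_i(z)=\begin{cases}Wz+\xi,&i\in I,\\\sqrt{2W}\,z,&i\notin I,\end{cases}
\qquad\xi_i=x_i(0),\qquad P_i(z)=\frac{x_i(z)^2-\xi_i^2}{2W}.
\]
Thus $P_i(z)$ is $\frac W2z^2+\xi z$ or $z^2$, and Lemma \ref{lemMaj} applies to it. Let $\nu_i$ and $\sigma_{i,q}$ be the associated functions.

Let $Y=\lfloor((N/\zeta)^2-\xi^2)/(2W)\rfloor$. Let $F_i$ be the indicator function of the values $P_i(z)$, $z\in\N$, for which $\zeta x_i(z)$ lies in $A$ (if $i\in I$) or in $S$ (if $i\notin I$). Finally, put $g_i=\nu_iF_i1_{[Y]}$. For large $N$ we have
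\begin{equation}\label{size}
\|g_i\|_\infty\ll(WY)^{1/2}\quad\text{for all }i,\qquad\sum_mg_i(m)\gg\delta^2Y\quad\text{for }i\in I.
\end{equation}
In this section the scale $X$ of \S\S\ref{secPrelim}--\ref{secMatrix} is $Y$.

\begin{theorem}[Weighted solutions]\label{thmLin}
There is a $w=w(\delta,M,\vM)$ such that $\Lambda_\vzero(\vg)\gg_{\delta,M}1$ for all large $N$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmSyn} given Theorem \ref{thmLin}]
We have $\sum_i\vc_i\xi_i^2=\vzero$. So each solution of $\sum_i\vc_iP_i(z_i)=\vzero$ counted by $\Lambda_\vzero(\vg)$ gives a solution $(\zeta x_i(z_i))_i\in[N]^{4n}$ of the required kind. By \eqref{size}, their number is $\gg_{\delta,M}Y^n\gg_{\delta,M}N^{2n}$.
\end{proof}

We first obtain a lower bound when the variables in $I$ are linear. The argument is the averaging method of Varnavides, as used in \cite{clp}.

\begin{lemma}\label{lemVar}
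Let $f:[Y]\to[0,1]$ have mean at least $\beta>0$. Put $g_i^*=f$ for $i\in I$ and $g_i^*=g_i$ otherwise. If $Y$ is large, then $\Lambda_\vzero(\vg^*)\gg_{\beta,M}1$, uniformly in $w$.
\end{lemma}

\begin{proof}
Let $t=4n-|I|$, and note that $S_1=\{z:\zeta\sqrt{2W}z\in S\}$ is multiplicatively $[M]$-syndetic. The columns indexed by $I$ span $\Q^n$. We can therefore complete $\mathbf 1_I$ to a rational basis of $\ker\vM$ by vectors $\vu^{(1)},\ldots,\vu^{(3n-1)}\in\cK$ of the following shape. For $j\le t$, the restriction of $\vu^{(j)}$ to the complement of $I$ is $d^2$ times the $j$th standard vector, for some fixed $d\in\N$. For $j>t$, this restriction is zero.

Let $\mathcal H$ be the set of points of $\Z^{3n-1}$ with coordinates of modulus at most $M^2\max_{i,j}|u_i^{(j)}|$. By the polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{bl}, there is a $B$ such that every subset of $[B]^{3n-1}$ of density at least $\beta/8$ contains $\va+k^2\mathcal H$ for some $\va$ and some $k\in[B]$.

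Let $\theta>0$ be small in terms of $\beta$, $B$, $M$ and $\vM$. Choose integers $h_j\in[\theta Y/2,\theta Y]$ for $j<3n$, with $h_j$ a square when $j\le t$. There are $\gg_\theta Y^{3n-1-t/2}$ choices. The set $A_1=\{f\ge\beta/2\}$ has size at least $\beta Y/2$. By averaging, for at least $\beta Y/8$ values of $m\in[Y]$, the set
\[
\{\va\in[B]^{3n-1}:m+\va\cdot\vh\in A_1\}
\]
has density at least $\beta/8$, and so contains some $\va+k^2\mathcal H$.

For $j\le t$ choose $b_j\in[M]$ with $b_jdk\sqrt{h_j}\in S_1$, and for $j>t$ put $b_j=1$. Consider the point
\[
(m+\va\cdot\vh)\mathbf 1_I+k^2\sum_jb_j^2h_j\vu^{(j)}\in\cK.
\]
Its coordinates in $I$ lie in $A_1$. Its other coordinates are squares of elements of $S_1$ and lie in $[\theta Y/2,Y]$. It therefore has weight $\gg_{\beta,M}Y^{t/2}$. Each point arises from $O_{\beta,M}(1)$ pairs $(m,\vh)$, so the total weight is $\gg_{\beta,M}Y^{3n}$.
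\end{proof}

\begin{proposition}[Lower bound for models]\label{propModel}
There exist $w\in\N$ and $c_0,\eta_0>0$, depending only on $\delta$, $M$ and $\vM$, such that the following holds for large $N$. If $f_1,\ldots,f_{4n}$ are tame functions on $[Y]$ with $|f_i|\le\log Y$ and $\|\hat f_i-\hat g_i\|_\infty\le\eta_0$, then $\Lambda_\vzero(\vf)\ge c_0$.
\end{proposition}

\begin{proof}
We use the bounded approximation lemma stated in \cite[\S2]{bp}. It says that if $0\le g\le\nu$ on $[Y]$ and $\|\hat\nu-\hat1_{[Y]}\|_\infty\le\theta$, then some $f:[Y]\to[0,1]$ satisfies $\|\hat g-\hat f\|_\infty\ll\log(1/\theta)^{-3/2}$. By Lemma \ref{lemMaj}(iii), we obtain such an $f$ with $\|\hat g_i-\hat f\|_\infty\ll(\log w)^{-3/2}$ for $i\in I$.

For large $w$, the mean of $f$ is $\gg\delta^2$ by \eqref{size}. Lemma \ref{lemVar} then gives $\Lambda_\vzero(\vg^*)\ge2c_0$, with $c_0$ independent of $w$.

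Now apply Theorem \ref{thmNeu} to the deterministic tuples $\vg^*$ and $\vf$. We have $\sum_mg_i^*(m)^2\ll Y^{3/2}$ for all $i$, and $\sum_mg_1^*(m)^2\le Y$. So $\Delta\ll Y^{-1/2}$ and $\Delta'\ll1$, uniformly in $w$. Hence $|\Lambda_\vzero(\vg^*)-\Lambda_\vzero(\vf)|\le c_0$ once $w$ is large and $\eta_0$ is small.
\end{proof}

We fix these values of $w$, $c_0$ and $\eta_0$. Theorem \ref{thmNeu} cannot usefully be applied to $\vg$ itself, because its diagonal term $\Delta$ is not small. The next section removes this obstacle.

\section{Arithmetic regularity}\label{secReg}

A function on $\Z$ has \emph{complexity at most $L$} if it is a sum of at most $L$ terms $ae(\theta m)$ with $|a|\le1$. We need a form of Green's regularity lemma \cite{green} for arbitrary measures, and include its short proof. See \cite{cpv} for related uses of regularity in sparse problems.

\begin{lemma}[Regularity lemma]\label{lemReg}
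For $i\in[4n]$, let $\mu_i$ be a finitely supported probability measure on $\Z$, and let $F_i:\Z\to[0,1]$. Let $\eps>0$ and $\cF:\N\to\N$. Then there are an $L\ll_{\eps,\cF}1$ and decompositions $F_i=F_i^\str+F_i^\sml+F_i^\unf$ such that:
\begin{enumerate}[\upshape(i)]
\item $F_i^\str$ has complexity at most $L$ and takes values in $[0,1]$;
\item $\|F_i^\sml\|_{L^2(\mu_i)}\le\eps$ and $\|F_i^\sml\|_\infty\le\cF(L)^2$;
\item $|\int F_i^\unf(m)e(\theta m)\,d\mu_i(m)|\le1/\cF(L)$ for all $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Norms are taken in $L^2(\mu_i)$. Let $d_i(L)$ be the infimum of $\|F_i-H\|^2$ over functions $H$ satisfying (i).

Suppose that $H$ is any function of complexity at most $L'=L+\cF(L)^2$. Compose its real part with a polynomial which maps $[-L',L']$ into $[0,1]$ and closely approximates the nearest-point map. This shows that
\begin{equation}\label{trunc}
d_i(L^*)\le\|F_i-H\|^2+\eps^2/12
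\end{equation}
for some $L^*\ge L$ depending only on $L'$ and $\eps$. The $d_i$ are decreasing and lie in $[0,1]$. By iterating $L\mapsto L^*$, we find an $L\ll_{\eps,\cF}1$ with $d_i(L)\le d_i(L^*)+\eps^2/12$ for all $i$.

Choose $F_i^\str$ attaining $d_i(L)$ to within $\eps^2/12$. Starting from $F_i-F_i^\str$, repeatedly subtract the projection onto any character for which (iii) fails. Each step lowers the squared norm by at least $\cF(L)^{-2}$, so there are at most $\cF(L)^2$ steps. Let $F_i^\sml$ be the sum of the terms removed, and let $F_i^\unf$ be what remains. The parallelogram law and \eqref{trunc} give
\[
\tfrac14\|F_i^\sml\|^2\le\|F_i-F_i^\str\|^2-\|F_i-F_i^\str-\tfrac12F_i^\sml\|^2\le\tfrac14\eps^2.\qedhere
\]
\end{proof}

Let $K$ be large and $\eps$ small in terms of $\delta$, $M$ and $\vM$. For each $L\in\N$ define
\[
T=\lceil L^2/\eps^2\rceil,\qquad D=T!,\qquad Z=C_1K^2W(LD)^{4n},
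\]
where $C_1=C_1(\vM)\ge10$ is large. Choose disjoint finite sets $\cP_1,\ldots,\cP_K$ of primes exceeding $Z$, with $H_k:=\sum_{p\in\cP_k}1/p\ge1$. Put
\[
Q_{\max}=\prod_k(\max\cP_k)^2,\qquad\cF(L)=\lceil Q_{\max}/\eps\rceil.
\]

Apply Lemma \ref{lemReg} to the $F_i$, with $\mu_i$ proportional to $\nu_i1_{[Y]}$. This fixes $L$, and with it all the parameters above. They are bounded in terms of $\delta$, $M$ and $\vM$. From now on $o(1)$ refers to the limit $N\to\infty$, and is uniform in $A$ and $S$. Note that if $m=P_i(z)$ has law $\mu_i$, then $z$ is asymptotically equidistributed to every bounded modulus. Our models are the functions
\[
f_i=\sigma_{i,D}\,F_i^\str\,1_{[Y]}.
\]

Let $Q=p_1^2\cdots p_K^2$ with $p_k\in\cP_k$, and put $X=\lfloor Y/Q\rfloor$. For $\rho\in(-Q,0]$ with $\sigma_{i,Q}(\rho)>0$, define functions on $[X]$ by
\[
g_i^\rho(m)=g_i(Qm+\rho)/\sigma_{i,Q}(\rho),\qquad f_i^\rho(m)=f_i(Qm+\rho).
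\]
Both are tame by Lemma \ref{lemMaj}, and $|f_i^\rho|\le D$. We claim that
\begin{equation}\label{close}
\|\widehat{g_i^\rho}-\widehat{f_i^\rho}\|_\infty\ll\eps+\E_{\mu_i}\big(|F_i^\sml|\ \big|\ m\equiv\rho\bmod Q\big).
\end{equation}
Indeed, the structured part contributes $O(LT^{-1/2})$ by Lemma \ref{lemMaj}(i). The uniform part contributes $O(Q/\cF(L))+o(1)$, because the indicator function of a residue class is an average of characters. The small part gives the last term.

The same argument with $Q=1$ gives $\|\hat g_i-\hat f_i\|_\infty\ll\eps$ at scale $Y$. As $\eps$ is small, Proposition \ref{propModel} yields
\begin{equation}\label{mainterm}
Y^{-3n}\sum_{\vm\in\cK}\prod_if_i(m_i)\ge c_0.
\end{equation}

\subsection{Residue classes with many representations}
For a prime $p$, let $V(p)$ be the set of $\vx\in((\Z/p^2\Z)^\times)^{2n}$ with $\sum_{i\le2n}\vc_ix_i^2\equiv\vzero\pmod{p^2}$. Define $V'(p)$ in the same way from the last $2n$ columns.

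\begin{lemma}\label{lemLocal}
For large $p$, both $V(p)$ and $V'(p)$ have size $p^{2n}(1+O(p^{-1/2}))$. Each coordinate of a uniformly random element of either set is uniformly distributed on $(\Z/p^2\Z)^\times$.
\end{lemma}

\begin{proof}
Let $\chi$ be the Legendre symbol. Each point of the kernel of $\vA$ modulo $p$ has $p^n$ lifts modulo $p^2$. Hence
\[
|V(p)|=p^n\sum_{\vh}\prod_i(1+\chi(h_i)),
\]
where $\vh$ runs over the points of the kernel modulo $p$ with no zero coordinate. Since $n\ge2$, the coordinates are pairwise independent linear forms on this kernel.

Split the kernel into parallel lines, in a direction with no zero coordinate. On all but a proportion $O(1/p)$ of these lines, the forms have distinct zeros. Weil's bound then shows that each non-empty product of the $\chi(h_i)$ has sum $O(p^{n-1/2})$. This proves the first claim. The second holds because the sets are invariant under multiplication by units.
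\end{proof}

Given $p_1,\ldots,p_K$, we construct a random $\vx\in(\Z/Q\Z)^{4n}$ by the following independent choices.
\begin{itemize}
\item Choose $k\in[K]$ uniformly, and set the first half of $\vx$ to zero modulo $p_k^2$.
\item For $l\ne k$, choose the first half modulo $p_l^2$ uniformly from $V(p_l)$.
\item For every $l$, choose the second half modulo $p_l^2$ uniformly from $V'(p_l)$.
\end{itemize}
Define $\rho_i\in(-Q,0]$ by $2W\rho_i\equiv x_i^2-\xi_i^2\pmod Q$. Write $\vg^{\vrho}=(g_i^{\rho_i})_i$ and $\vf^{\vrho}=(f_i^{\rho_i})_i$.

The two halves of $\vrho$ are independent. Since $\sum_i\vc_i\xi_i^2=\vzero$, there is a fixed $\ve\in[0,Q)^n$ such that
\[
\vb=\frac1Q\Big(\ve-\sum_{i\le2n}\vc_i\rho_i\Big),\qquad\vb'=\frac1Q\Big(-\ve-\sum_{i>2n}\vc_i\rho_i\Big)
\]
are always integer vectors. They have size $O(1)$. The equation $\vM\vm=\vb+\vb'$ says exactly that $Q\vm+\vrho\in\cK$.

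\begin{lemma}[The diagonal terms]\label{lemDiag}
For the random tuple $\vg^{\vrho}$, the quantities in Theorem \ref{thmNeu} satisfy $\Delta\ll W^n/K$ and $\Delta'\ll W^n$ when $N$ is large.
\end{lemma}

\begin{proof}
If the first half of $\vx$ were uniform modulo $Q$, then a given value of $(\rho_i)_{i\le2n}$ would have probability $Q^{-2n}\prod_{i\le2n}\sigma_{i,Q}(\rho_i)$. For fixed $k$, our law for $(\rho_i)_{i\le2n}$ is obtained from this one by conditioning on an event. The event is that $p_k$ divides all $2n$ coordinates, and that they lie in $V(p_l)$ for each $l\ne k$. It depends only on the $\rho_i$, and by Lemma \ref{lemLocal} and the choice of $Z$ its probability is
\[
p_k^{-2n}\prod_{l\ne k}|V(p_l)|p_l^{-4n}\ge\tfrac12Q^{-n}.
\]
The events for different $k$ are disjoint. So under our law each value of $(\rho_i)_{i\le2n}$ has probability at most
\begin{equation}\label{atom}
\frac2K\,Q^{-n}\prod_{i\le2n}\sigma_{i,Q}(\rho_i).
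\end{equation}

By Lemma \ref{lemMaj}(ii), pairs of distinct values contribute $O(X^{-1/2+2n\kappa})$ to $\Delta$. For equal values, \eqref{size} and tameness give
\[
\sum_mg_i^{\rho_i}(m)^2\ll X(WY)^{1/2}/\sigma_{i,Q}(\rho_i).
\]
Together with \eqref{atom}, this yields
\[
\Delta\ll X^{-3n}\cdot K^{-1}Q^{-n}\cdot X^{2n}(WY)^n+o(1)\ll W^n/K.
\]
The same calculation, without the factor $1/K$, bounds $\Delta'$.
\end{proof}

\subsection{Choosing the primes}
The sets $A$ and $S$ may behave badly on the multiples of a particular prime. The next lemma, whose first part is a second moment argument of Tur\'an--Kubilius type, shows that most primes are harmless.

\begin{lemma}\label{lemPrimes}
For large $N$, the primes $p_k\in\cP_k$ can be chosen so that:
\begin{enumerate}[\upshape(i)]
\item $\E_{\vrho}\max_i\|\widehat{g_i^{\rho_i}}-\widehat{f_i^{\rho_i}}\|_\infty\ll\eps$;
\item $\Lambda_{\vb+\vb'}(\vf^{\vrho})\ge c_0-o(1)$ for every possible $\vrho$.
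\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $p_k$ independently, giving $p\in\cP_k$ the probability $1/(pH_k)$. We show that (i) holds with probability at least $1/2$, and (ii) with probability at least $9/10$.

For (i) we average \eqref{close}. Suppose that $i>2n$. By Lemma \ref{lemLocal}, $\rho_i$ has the law of $P_i(z)$ modulo $Q$, where $z$ is uniform subject to $x_i(z)$ being coprime to $Q$. This condition has probability at least $1/2$. So the last term of \eqref{close} has mean $\ll\int|F_i^\sml|\,d\mu_i\le\eps$.

Now suppose that $i\le2n$, and fix $k$. The condition on $z$ is then that $p_k\mid x_i(z)$ and $p_l\nmid x_i(z)$ for $l\ne k$. It has probability at least $1/(2p_k)$. The mean of the last term of \eqref{close} is therefore
\[
\ll p_k\int|F_i^\sml|\,1_{p_k\mid x_i(z)}\,d\mu_i.
\]
Let $\omega(z)$ be the number of primes in $\cP_k$ dividing $x_i(z)$. Then $\int\omega^2\,d\mu_i\le H_k^2+H_k+o(1)$. By Cauchy--Schwarz, averaging the last display over $p_k$ gives
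\[
H_k^{-1}\int|F_i^\sml|\,\omega\,d\mu_i\ll\eps.
\]
Markov's inequality now gives (i) with probability at least $1/2$.

For (ii), identify $\cK$ with $\Z^{3n}$. On $\cK\cap[Y]^{4n}$, the product $\prod_if_i(m_i)$ is a combination of at most $(LD)^{4n}$ characters $\chi\in\T^{3n}$, with coefficients of modulus at most $1$. Summing along lines shows that
\[
\Sigma(\chi):=Y^{-3n}\sum_{\vm\in\cK\cap[Y]^{4n}}e(\chi\cdot\vm)\ll(1+Y\|\chi\|)^{-1}.
\]
For each of these $\chi$, and large $Y$, there is at most one $\psi\in\T^{3n}$ of order at most $Q_{\max}$ with $\|\chi+\psi\|\le Y^{-1/2}$. If it exists and is non-zero, mark one prime dividing its order. The probability that some $p_k$ is marked is at most $(LD)^{4n}/Z\le1/10$.

Suppose that no $p_k$ is marked. Since $Q$ is coprime to the $n\times n$ minors of $\vM$, the points of $\cK$ congruent to $\vrho$ modulo $Q$ form a coset $\vm_0+Q\cK$. The contribution of $\chi$ to $\Lambda_{\vb+\vb'}(\vf^{\vrho})$ is thus its coefficient times
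\[
\sum_{\psi\in\T^{3n}:\ Q\psi=0}e(-\psi\cdot\vm_0)\Sigma(\chi+\psi)+o(1)=\Sigma(\chi)+o(1).
\]
Summing over $\chi$ and using \eqref{mainterm} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLin}]
Take the primes supplied by Lemma \ref{lemPrimes}, and apply Theorem \ref{thmNeu} to $\vg^{\vrho}$ and $\vf^{\vrho}$. Its hypotheses hold by Lemma \ref{lemMaj}. Together with Lemma \ref{lemDiag}, it gives
\[
\E_{\vrho}\Lambda_{\vb+\vb'}(\vg^{\vrho})\ge c_0-O\big(W^nK^{-1/2}+W^{n/2}\eps^{1/(24n)}\big)-o(1).
\]
The implied constant depends only on $\vM$, and $W$ and $c_0$ were fixed before $K$ and $\eps$. We may therefore choose $K$ and $\eps$ so that the right side is at least $c_0/2$ for large $N$.

Some $\vrho$ then has $\Lambda_{\vb+\vb'}(\vg^{\vrho})\ge c_0/2$. Since $g_i(Qm+\rho_i)\ge g_i^{\rho_i}(m)\ge0$, we conclude that
\[
\sum_{\vm\in\cK}\prod_ig_i(m_i)\ge\tfrac12c_0X^{3n}\gg_{\delta,M}Y^{3n}.\qedhere
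\]
\end{proof}

\section{A curve of genus one}\label{secCurve}

\begin{proof}[Proof of Theorem \ref{thmCurve}]
The columns of \eqref{curve} are $(1,1)$, $(-2,0)$, $(1,-2)$ and $(0,1)$. They are pairwise independent and sum to zero. So the system obeys the columns condition and defines a smooth curve $C\subset\mathbb P^3$ of genus one through $(1:1:1:1)$.

The determinant of the pencil of quadrics is $-2\lambda\mu(\lambda+\mu)(\lambda-2\mu)$. Hence the Jacobian of $C$ is
\[
E:\ y^2=x(x-2)(x+4).
\]
This curve has conductor $192$, and $E(\Q)\cong\Z\times(\Z/2\Z)^2$; see \cite{cremona}. As $C\cong E$, there are infinitely many primitive non-trivial solutions in $\N$. One of them is $(7,13,17,23)$.

Let $H$ be the hyperplane class, and define $\psi:C\to E$ by $\psi(\vx)=4[\vx]-H$. This map has degree $16$. Let $\iota_j$ change the sign of $x_j$. The quadric in the pencil which omits $x_j$ is a cone, and its tangent planes show that $H=2[\vx]+2[\iota_j\vx]$. Therefore
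\[
\psi(\vx)=2([\vx]-[\iota_j\vx]).
\]
This has two consequences. First, $\psi(C(\Q))$ lies in the infinite cyclic group $2E(\Q)$, whose generator we call $R$. Secondly, $\psi^{-1}(O)$ consists of the sixteen points with $x_1x_2x_3x_4=0$. The second statement persists modulo every prime $p$ outside a finite set. For these $p$, and primitive $\vx$, we thus have $p\mid x_1x_2x_3x_4$ if and only if $\psi(\vx)$ reduces to $O$.

Say that a primitive positive solution has \emph{index} $m\ge1$ if $\psi(\vx)=\pm mR$. At most $32$ solutions share an index. By a theorem of Silverman \cite{silverman}, for every large $m$ there is a prime $p_m$ of good reduction modulo which $R$ has order exactly $m$. These primes are distinct. So, for $m\ge m_0$ say, $p_m$ divides some but not all coordinates of each solution of index $m$, and divides no coordinate of any solution of smaller index.

For each solution of index $m\ge m_0$, select a ratio $x_i/x_j$ with non-zero $p_m$-adic valuation. Divide these solutions into $32$ families, each containing at most one solution of any index. Within a family the selected ratios are multiplicatively independent, as one sees from the valuation at $p_m$ for the largest index $m$ in a supposed relation. Since $\T$ is divisible, some homomorphism $\Q_{>0}^\times\to\T$ sends all of them to $1/2$.

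Only finitely many primitive non-trivial solutions have index less than $m_0$. For each of these, choose a further homomorphism sending $x_1/x_2$ to $1/2$.

We now have finitely many homomorphisms. Cut $\T$ into three equal arcs, and colour $x\in\N$ by the list of arcs containing its images. Every non-trivial solution is a multiple of a primitive one. It therefore has two coordinates whose images under some homomorphism differ by $1/2$, and these coordinates receive different colours.
\end{proof}

\end{document}
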